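\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\sd}{\bigtriangleup}
\newcommand{\GF}{\mathrm{GF}}
\begin{document}

\title{On skew circuits and basis-exchange in matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The change that one basis-exchange causes in a fundamental circuit is used to turn two skew circuits into a longer pair of circuits. It is shown that if the connectivity between two skew circuits $C_1$ and $C_2$ of a matroid is at least $170g^3$, then the matroid has a circuit with at least $(|C_1|+|C_2|)/2+g$ elements. This extends a theorem of McGuinness from binary matroids to all matroids, with a polynomial bound. For binary matroids, connectivity $8g^2$ is shown to suffice.
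\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a matroid with finite ground set $E$ and rank function $r$. We abbreviate $A\cup\{x\}$ to $A+x$, write $A-x$ and $A-A'$ for set differences, and write $A\sd A'$ for the symmetric difference. If $B$ is a basis and $x\not\in B$, then $C(x,B)$ is the \emph{fundamental circuit} of $x$, that is, the only circuit contained in $B+x$. The \emph{circumference} of $M$ is the size of a largest circuit. Two disjoint circuits $C_1$ and $C_2$ are \emph{skew} if $r(C_1\cup C_2)=r(C_1)+r(C_2)$. The \emph{connectivity} between them is
\begin{equation*}
\kappa(C_1,C_2)=\min\{r(A)+r(E-A)-r(E) : C_1\subseteq A\subseteq E-C_2\}.
\end{equation*}
All other terminology follows Oxley~\cite{Oxley11}.

Long circuits that are well connected to each other are expected to be entangled. For graphs, Smith conjectured that two longest cycles of a $k$-connected graph, $k\ge2$, have at least $k$ common vertices (see Gr\"otschel~\cite{Gro84}, and Chen, Faudree and Gould~\cite{CFG98}). Reid and Wu proposed a matroid version (see \cite{MRWW05}): two largest circuits of a $k$-connected matroid with at least $2k-2$ elements should satisfy $r(C_1\cup C_2)\le r(C_1)+r(C_2)-k+1$. The case $k=2$ says that two largest circuits of a connected matroid are not skew, and it follows from a theorem of Seymour (see \cite{DOO95}). One then expects that higher connectivity keeps a skew pair further away from the circumference. This is the question studied by McGuinness~\cite{McG24}:

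\medskip
\noindent\textbf{Skew Circuits Problem:} Is there, for every positive integer $g$, an integer $\alpha(g)$ such that every matroid with skew circuits $C_1,C_2$ satisfying $\kappa(C_1,C_2)\ge\alpha(g)$ has circumference at least $(|C_1|+|C_2|)/2+g$?
\medskip

McGuinness proved that such an integer exists for binary matroids. To our knowledge, the problem has remained open for general matroids. It is solved here, with $\alpha(g)=170g^3$. The conjecture of Reid and Wu, which concerns pairs that need not be skew, is not settled by this result.

In a binary matroid, new circuits can be looked for among the symmetric differences of old ones. In general this tool is missing, and we replace it by an observation of Kotlar~\cite{Kotlar13}, made in his work on serial symmetric exchanges: after one basis-exchange, a fundamental circuit still \emph{contains} the symmetric difference of the two circuits involved. We use this in two ways. If the containment is strict, the surplus often gives a long circuit at once. If it is an equality, the exchange can be repeated, and each repetition lengthens a pair of circuits.

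We shall work with the \emph{nullity} $\nu(S)=|S|-r(S)$, and use two facts about it without further mention. Adding an element to $S$ raises $\nu(S)$ by at most one. Deleting from $S$ an element of a circuit contained in $S$ lowers $\nu(S)$ by one. Two distinct circuits $D$ and $Z$ form a \emph{modular pair} if $\nu(D\cup Z)=2$. Thus, if two distinct circuits $D$ and $Z$ lie in a set $S$ with $\nu(S)\le2$, then they form a modular pair, and every circuit contained in $S$ is contained in $D\cup Z$. A set is said to \emph{miss} the elements, and the sets, that are disjoint from it.

Section~\ref{sec2} restates Kotlar's observation for modular pairs. Section~\ref{sec3} reduces the problem to a matroid that consists of the two circuits and a set of links between them. The problem is solved in Section~\ref{sec4}. Section~\ref{sec5} gives the bound $8g^2$ for binary matroids, and an example showing that $\alpha(g)$ must grow at least linearly.

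\section{The effect of one exchange on a modular pair}\label{sec2}
The following is proved in \cite[Section~2]{Kotlar13}, by strong circuit elimination.
\begin{prop}[Kotlar]\label{prop:K}
Suppose that $x$ and $y$ are distinct elements outside a basis $B$, and that $b$ lies in both $C(x,B)$ and $C(y,B)$. Then
\begin{equation*}
C(x,B)\sd C(y,B)\subseteq C(y,B-b+x)\subseteq C(x,B)\cup C(y,B).
\end{equation*}
\end{prop}
We need it in a form that does not name the basis.
\begin{prop}\label{prop:mod}
Let $D,Z$ be a modular pair of circuits with $D\cap Z\neq\emptyset$.
\begin{enumerate}
\item[\textnormal{(i)}] Each element of $D\cup Z$ is missed by exactly one circuit contained in $D\cup Z$. For $b\in D\cap Z$ we denote this circuit by $D*_bZ$.
\item[\textnormal{(ii)}] $D\sd Z\subseteq D*_bZ$ for every $b\in D\cap Z$.
\item[\textnormal{(iii)}] If $D\sd Z$ is a circuit, then $D$, $Z$ and $D\sd Z$ are the only circuits contained in $D\cup Z$.
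\item[\textnormal{(iv)}] If $D\sd Z$ is not a circuit, then there are at least two distinct circuits of the form $D*_bZ$, and one of them contains at least half of $D\cap Z$.
\end{enumerate}
\end{prop}
\begin{proof}
Deleting any element of $D\cup Z$ leaves a set of nullity one, which gives (i). Choose $x\in D-Z$ and $y\in Z-D$. The set $(D\cup Z)-\{x,y\}$ is independent, and for a basis $B$ containing it we have $D=C(x,B)$ and $Z=C(y,B)$. By Proposition~\ref{prop:K}, $C(y,B-b+x)$ is the circuit $D*_bZ$ and (ii) holds. Every element of $D\cup Z$ is missed by one of $D$, $Z$ and $D\sd Z$, so (iii) follows from (i). In (iv), $D*_bZ$ contains some $b'\in D\cap Z$. Then $D*_bZ\ne D*_{b'}Z$, and by (i) these two circuits miss disjoint subsets of $D\cap Z$.
\end{proof}
\begin{rem}
By \cite[Theorem~5.3]{Kotlar13}, the containment in (ii) is always an equality if and only if the matroid is binary.
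\end{rem}

\section{Links between two skew circuits}\label{sec3}
The first step uses the following theorem of Tutte~\cite{Tutte65} (see also \cite[Section~8.5]{Oxley11}).

\medskip
\noindent\textbf{Tutte's Linking Theorem:} For disjoint sets $C_1$ and $C_2$, the number $\kappa(C_1,C_2)$ is the maximum, over all $A\subseteq E-(C_1\cup C_2)$, of
\begin{equation*}
f(A)=r(C_1\cup A)+r(C_2\cup A)-r(C_1\cup C_2\cup A)-r(A).
\end{equation*}
\begin{prop}\label{prop:red}
Let $C_1,C_2$ be skew circuits of $M$ and let $t=\kappa(C_1,C_2)$. Then $M$ has a minor $N$ with ground set $C_1\cup C_2\cup Y$, where $|Y|=t$, such that $C_1$ and $C_2$ are skew circuits of $N$, their union spans $N$, and $Y$ is independent in both $N/C_1$ and $N/C_2$.
\end{prop}
\begin{proof}
Let $A$ be a minimal set with $f(A)=t$. Suppose that some $a\in A$ is spanned by $C_1\cup(A-a)$. Removing $a$ does not change $r(C_1\cup A)$ or $r(C_1\cup C_2\cup A)$, and by submodularity it does not decrease $r(C_2\cup A)-r(A)$. This contradicts the choice of $A$. Hence $A$ is independent in $M/C_1$, and likewise in $M/C_2$. Let $A_0$ be a maximal subset of $A$ that is independent in $M/(C_1\cup C_2)$, and let $Y=A-A_0$. Since the circuits are skew, $f(A)=|A|-|A_0|=|Y|$. The restriction of $M/A_0$ to $C_1\cup C_2\cup Y$ is the required minor.
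\end{proof}
Taking a minor does not increase the circumference, so from now on $M$ is replaced by $N$.
\begin{notn}\label{notn}
Let $M$, $C_1$, $C_2$, $Y$ and $t$ be as in the conclusion of Proposition~\ref{prop:red}. The elements of $Y$ are called \emph{links}. Put $X=C_1\cup C_2$, $n_i=|C_i|$ and $h=(n_1+n_2)/2$.
\end{notn}
Note that $\nu(X\cup U)=|U|+2$ for every $U\subseteq Y$. The independence of $Y$ in $M/C_1$ and $M/C_2$ implies that $n_1,n_2>t$, and that a circuit containing a link meets both $C_1$ and $C_2$.

The first bound in the next lemma is the familiar argument behind Seymour's theorem.
\begin{lem}\label{lem:half}
Let $F$ be a circuit that contains a link and forms a modular pair with $C_i$. Then there is a circuit $F'$ with $F'-C_i=F-C_i$ and $|F'\cap C_i|\ge n_i/2$. If $F\sd C_i$ is not a circuit, then $F'$ can be chosen with $|F'\cap C_i|\ge 2n_i/3$.
\end{lem}
\begin{proof}
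Consider $F$ and the circuits $F*_bC_i$, $b\in F\cap C_i$. By Proposition~\ref{prop:mod}, they agree outside $C_i$ and miss pairwise disjoint subsets of $C_i$. There are at least two of them, and at least three if $F\sd C_i$ is not a circuit.
\end{proof}
Next we name the sets that would be the candidates for circuits if $M$ were binary.
\begin{defn}
For each link $y$ fix a circuit $K_y$ with $y\in K_y\subseteq X+y$. For $x\in X$ let $\chi_y(x)=-1$ if $x\in K_y$, and $\chi_y(x)=1$ otherwise. For a nonempty $U\subseteq Y$ let $\chi_U=\prod_{y\in U}\chi_y$. The two (possibly empty) subsets of $C_i$ on which $\chi_U=1$ and $\chi_U=-1$ are the \emph{sides} of $U$ in $C_i$. A \emph{word} of $U$ is the union of $U$, a side of $U$ in $C_1$ and a side of $U$ in $C_2$. A set of links is \emph{good} if all four words of each of its nonempty subsets are circuits.
\end{defn}
For $U\ne U'$, the symmetric difference of a word of $U$ and a word of $U'$ is a word of $U\sd U'$. Thus $\emptyset$, $C_1$, $C_2$, $X$ and the words of the nonempty subsets of $U$ form a vector space over $\GF(2)$, of dimension $|U|+2$.
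\begin{defn}
A nonempty set $Q\subseteq C_i$ \emph{pins} a nonempty set $U$ of links if $\chi_U$ is constant on $Q$, while $\chi_{U'}$ takes both values on $Q$ for every nonempty proper subset $U'$ of $U$.
\end{defn}
\begin{lem}\label{lem:pin}
If $U$ is good and $Q\subseteq C_i$ pins $U$, then $\nu((X\cup U)-Q)\le2$. Moreover, $\nu((X\cup U+y)-Q-x)\le 2$ for every link $y$ and every $x\in C_{3-i}$.
\end{lem}
\begin{proof}
In the vector space above, the only members that miss $Q$ are $\emptyset$, $C_{3-i}$ and two words of $U$. So the restriction of this space to $Q$ has dimension $|U|$. Hence $Q$ has a subset $Q'$ of size $|U|$ such that, for each $q\in Q'$, some member of the space meets $Q'$ exactly in $q$. As $U$ is good, every member is a union of circuits. Deleting the elements of $Q'$ from $X\cup U$ one at a time therefore lowers the nullity from $|U|+2$ to $2$. For the second assertion, add $y$ and then delete the element $x$ of the circuit $C_{3-i}$.
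\end{proof}
\begin{lem}\label{lem:private}
Let $L$ and $S$ be disjoint sets of links and let $d\ge1$. Suppose that each $y\in S$ is spanned by $T_y\cup L\cup C_{3-i}$, where $T_y\subseteq C_i$ and $|T_y|\le d$. Then there is $S'\subseteq S$, with $|S'|\ge|S|/d$, such that for each $y\in S'$ some element of $T_y$ lies in no other $T_{y'}$ with $y'\in S'$.
\end{lem}
\begin{proof}
Let $T=\bigcup_{y\in S}T_y$. In $M/C_{3-i}$ the independent set $L\cup S$ is spanned by $L\cup T$, so $|T|\ge|S|$. Take a minimal $S'$ with $\bigcup_{y\in S'}T_y=T$.
\end{proof}

\section{A long circuit in an arbitrary matroid}\label{sec4}
\begin{thm}\label{thm1}
Let $g$ be a positive integer. If $C_1$ and $C_2$ are skew circuits of a matroid and $\kappa(C_1,C_2)\ge170g^3$, then the matroid has a circuit with at least $(|C_1|+|C_2|)/2+g$ elements.
\end{thm}
\begin{proof}
We assume that there is no such circuit, and argue in three stages. First, a maximal good set $L$ has fewer than $g$ links. Second, nearly every other link forms, together with some links of $L$, a circuit that has very few elements in $X$. Third, $g$ of these small circuits can be exchanged, one after another, into a word of $L$. The outcome is a pair of circuits that cover $X$ and share $g$ links, which is a contradiction.

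We use Notation~\ref{notn}. Thus $n_1,n_2>t\ge170g^3$, and \emph{every circuit has fewer than $h+g$ elements}. For a nonempty set $U$ of links put $\sigma_i(U)=\sum_{x\in C_i}\chi_U(x)$. The four words of $U$ have $h+(\pm\sigma_1(U)\pm\sigma_2(U))/2$ elements in $X$. So if each of them is contained in a circuit, and in particular if $U$ is good, then
\begin{equation}\label{eq:bal}
|\sigma_1(U)|+|\sigma_2(U)|<2g.
\end{equation}
Let $U_1,\ldots,U_d$ be subsets of one good set that are linearly independent over $\GF(2)$, and let $s_1,\ldots,s_d$ be signs. Expanding $\prod_j(1+s_j\chi_{U_j})/2$ and using (\ref{eq:bal}), we obtain
\begin{equation}\label{eq:count}
|\{x\in C_i:\chi_{U_j}(x)=s_j\text{ for all }j\}|>n_i/2^d-2g.
\end{equation}
For $d\le3$ the right-hand side exceeds $6g^2$.

We call a nonempty set $W$ of links \emph{thin on $C_i$} if one of its sides in $C_i$ has fewer than $6g$ elements, that is, if $n_i-|\sigma_i(W)|<12g$.

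\begin{claim}\label{claim:1}
Every single link forms a good set.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:1}]
\renewcommand{\qedsymbol}{}
Let $F$ be a circuit with $y\in F\subseteq X+y$. We have $\nu(X+y)=3$, and $F$ misses an element of $C_{3-i}$, so $F,C_i$ is a modular pair for $i=1,2$. Suppose that $F\sd C_i$ is not a circuit. Applying Lemma~\ref{lem:half} to $C_i$, and then to $C_{3-i}$, gives a circuit with at least $2n_i/3+n_{3-i}/2=h+n_i/6$ elements, which is too many. So $F\sd C_1$ and $F\sd C_2$ are circuits for every such $F$. Starting from $F=K_y$ we reach all four words of $\{y\}$.
\end{proof}

The next two claims deal with the ways in which a set can fail to be good.
\begin{claim}\label{claim:2}
Let $W$ be a minimal set of links that is not good, let $y\in W$ and let $U=W-y$. Call the four intersections of a side of $U$ in $C_i$ with a side of $\{y\}$ in $C_i$ the \emph{cells} of $C_i$.
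\begin{enumerate}
\item[(i)] Suppose that $W$ is not thin on $C_i$. Then all cells of $C_i$ are nonempty. If a word $D$ of $U$ and a word $Z$ of $\{y\}$ miss a common element of $C_{3-i}$, then they form a modular pair and $D\cap Z\ne\emptyset$.
\item[(ii)] $W$ is thin on $C_1$ or on $C_2$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:2}]
\renewcommand{\qedsymbol}{}
By Claim~\ref{claim:1}, $U\neq\emptyset$. Every nonempty proper subset of $W$ satisfies (\ref{eq:bal}). The cell $Q$ of $C_i$ on which $\chi_U=a$ and $\chi_y=b$ has size given by
\begin{equation}\label{eq:cell}
4|Q|=n_i+a\,\sigma_i(U)+b\,\sigma_i(\{y\})+ab\,\sigma_i(W).
\end{equation}

(i) Here (\ref{eq:cell}) gives $|Q|>2g$ for each cell of $C_i$. For a nonempty proper subset $U'$ of $U$,
\begin{equation*}
4\sum_{x\in Q}\chi_{U'}(x)=\sigma_i(U')+a\,\sigma_i(U-U')+b\,\sigma_i(U'+y)+ab\,\sigma_i(W-U'),
\end{equation*}
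and this is less than $8g$ in absolute value. So $\chi_{U'}$ is not constant on $Q$, and $Q$ pins $U$. The circuits $D$ and $Z$ both miss one cell of $C_i$, so they form a modular pair by Lemma~\ref{lem:pin}. They both contain the opposite cell.

(ii) Suppose that $W$ is thin on neither circuit. All eight cells are nonempty, so (i) applies to every word $D$ of $U$ and every word $Z$ of $\{y\}$. Each word of $W$ has the form $D\sd Z$, and is contained in a circuit by Proposition~\ref{prop:mod}(ii). Hence $W$ satisfies (\ref{eq:bal}) as well. It follows that $|D\sd Z|>h-g$ and, by (\ref{eq:cell}), that $|D\cap Z|>(2h-6g)/4$. If $D\sd Z$ were not a circuit, Proposition~\ref{prop:mod}(iv) would give a circuit with more than $h-g+(2h-6g)/8>h+g$ elements. So all words of $W$ are circuits and $W$ is good, a contradiction.
\end{proof}

\begin{claim}\label{claim:3}
For a nonempty set $V$ of links and $i\in\{1,2\}$, there are at most $12g$ links $y\not\in V$ such that $V+y$ is thin on $C_i$.
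\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:3}]
\renewcommand{\qedsymbol}{}
We may take $i=1$. Let $P$ be a side of $V$ in $C_1$. Each such link $y$ has a side $P_y$ in $C_1$ with $|P_y\sd P|<6g$. The sizes of the sets $P_y$ take fewer than $12g$ values, so it suffices to show that, for two such links $y$ and $y'$, one of $P_y$ and $P_{y'}$ properly contains the other.

If $P_y=P_{y'}$, then in $M/C_2$ both $y$ and $y'$ are spanned by $P_y$ and also by $C_1-P_y$. By submodularity, $\{y,y'\}$ has rank at most $|P_y|+|C_1-P_y|-(n_1-1)=1$ in $M/C_2$. This contradicts the independence of $Y$.

Now suppose that there are $x\in P_y-P_{y'}$ and $x'\in P_{y'}-P_y$. Fix $x_0\in C_2$. Let $Z$ and $Z'$ be the words of $\{y\}$ and $\{y'\}$ that miss $x$ and $x_0$. They lie in $(X+y+y')-\{x,x_0\}$, which has nullity $2$, and both contain $x'$. The circuit $F=Z*_{x'}Z'$ contains $y$ and $C_1-(P_y\sd P_{y'})$, and it misses $x$ and $x'$. The set $(X+y+y')-\{x,x'\}$ also has nullity $2$, because $x\in C_1$ and $Z$ contains $x'$ but not $x$. So $F,C_2$ is a modular pair. Lemma~\ref{lem:half} gives a circuit with more than $n_1-12g+n_2/2>h+g$ elements, a contradiction.
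\end{proof}

Fix a maximal good set $L$. It is nonempty by Claim~\ref{claim:1}. Some word of $L$ has at least $h+|L|$ elements, so $|L|<g$. Call a link $y\not\in L$ \emph{exceptional} if $V+y$ is thin on $C_1$ or on $C_2$, where $V$ is $L$ or a one-element subset of $L$. By Claim~\ref{claim:3} there are at most $24g^2$ exceptional links. Let $S$ be the set of links outside $L$ that are not exceptional. Then $|S|\ge 170g^3-g-24g^2\ge144g^3$.

\begin{claim}\label{claim:4}
For each $y\in S$ there is a circuit $Z_y$ with $y\in Z_y\subseteq X\cup L+y$ and $|Z_y\cap C_i|<6g$ for $i=1,2$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:4}]
\renewcommand{\qedsymbol}{}
Let $W$ be a minimal subset of $L+y$ that is not good. Then $y\in W$. Put $U=W-y$, define cells as in Claim~\ref{claim:2}, and let $P_i$ be a smallest side of $W$ in $C_i$. By Claim~\ref{claim:2}(ii) and symmetry we may assume that $|P_1|<6g$. Since $y$ is not exceptional, $U\ne L$, and we can pick $w\in L-U$. For the same reason $\{y,w\}$ is thin on neither circuit, so it is good by Claims~\ref{claim:1} and~\ref{claim:2}(ii). Put $V=U+w$, fix $x_0\in C_2-P_2$, and let
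\begin{equation*}
Q=\{x\in C_1-P_1:\chi_V(x)=1\},\qquad R=\{x\in C_2-P_2:\chi_V(x)=\chi_V(x_0)\}.
\end{equation*}
Since $\chi_{\{y,w\}}=\chi_W\chi_V$, both $\chi_V$ and $\chi_{\{y,w\}}$ are constant on $Q$ and constant on $R$. So there are a word $D$ of $V$ and a word $Z$ of $\{y,w\}$ that miss $Q\cup R$. Both are circuits. By (\ref{eq:count}), $Q$ pins $V$, so $D,Z$ is a modular pair by Lemma~\ref{lem:pin}. We take
\begin{equation*}
Z_y=D*_wZ.
\end{equation*}
This circuit contains $W$, lies in $X\cup W$, and misses $Q\cup R$.

Let $a$ be a sign and let $x\in C_2-Z_y$. The set $Q_a=\{q\in Q:\chi_U(q)=a\}$ lies in one cell of $C_1$. By (\ref{eq:count}), applied to $U$, $\{w\}$ and each nonempty proper subset of $U$, it pins $U$. So $\nu((X\cup W)-Q_a-x)\le2$ by Lemma~\ref{lem:pin}. This set contains a word of $U$ and a word of $\{y\}$, and therefore $Z_y$ lies in the union of these two words. We conclude that
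\begin{equation}\label{eq:miss}
Z_y\text{ misses the cell containing }Q_a\text{ and the cell containing }x.
\end{equation}
The two cells containing $Q_1$ and $Q_{-1}$ make up $C_1-P_1$. Hence $Z_y\cap C_1\subseteq P_1$. In particular $P_1\ne\emptyset$, as $Z_y$ meets $C_1$.

Suppose that $W$ is not thin on $C_2$. Choose a word of $U$ and a word of $\{y\}$ that both miss some element of $P_1$ and some cell contained in $P_2$. Their symmetric difference is $W\cup(C_1-P_1)\cup(C_2-P_2)$. By Claim~\ref{claim:2}(i) and Proposition~\ref{prop:mod}(ii) it is contained in a circuit. But it has more than $n_1-6g+n_2/2>h+g$ elements. So $|P_2|<6g$. By (\ref{eq:count}), $\chi_U$ now takes both values on $R$, which means that $R$ meets both cells that make up $C_2-P_2$. Taking $x\in R$ in (\ref{eq:miss}) gives $Z_y\cap C_2\subseteq P_2$.
\end{proof}

Apply Lemma~\ref{lem:private} to the sets $Z_y\cap C_1$, and then, among the links retained, to the sets $Z_y\cap C_2$. At least $|S|/(6g)^2\ge4g$ links remain, and the circuit $Z_y$ of each has an element of $C_1$ and an element of $C_2$ that lie in none of the other remaining circuits. Such a pair of elements is contained in one of the four words of $L$, and some word serves $g$ of the links. We thus obtain a word $D$ of $L$, links $y_1,\ldots,y_g$ with circuits $Z_j=Z_{y_j}$, and elements
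\begin{equation*}
a_j\in Z_j\cap D\cap C_1,\qquad b_j\in Z_j\cap D\cap C_2,
\end{equation*}
such that $a_j,b_j\not\in Z_l$ for $l\ne j$.

Let $T=Z_1\cup\cdots\cup Z_g$, so that $|T\cap C_i|<6g^2$. Put
\begin{equation*}
I_i=(C_i-D)-T,\qquad J_i=(C_i\cap D)-T.
\end{equation*}
By (\ref{eq:count}), $I_i$ and $J_i$ have more than $n_i/2-8g^2>0$ elements each, and $I_i$ pins $L$. For $0\le j\le g$ let
\begin{equation*}
A_j=(X\cup L\cup\{y_1,\ldots,y_j\})-I_1-\{a_1,\ldots,a_j\}.
\end{equation*}
We have $\nu(A_0)\le2$ by Lemma~\ref{lem:pin}. Since $a_j\in Z_j\subseteq A_{j-1}+y_j$, it follows by induction that
\begin{equation}\label{eq:A}
\nu(A_j)\le2\qquad(0\le j\le g).
\end{equation}
The same holds with $I_2$ and $b_1,\ldots,b_j$ in place of $I_1$ and $a_1,\ldots,a_j$.

\begin{claim}\label{claim:5}
For each $0\le j\le g$ there is a circuit $F_j$ such that
\begin{enumerate}
\item[(i)] $F_j\cap X=(D\sd Z_1\sd\cdots\sd Z_j)\cap X$,
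\item[(ii)] $\{y_1,\ldots,y_j\}\subseteq F_j-X\subseteq L\cup\{y_1,\ldots,y_j\}$, and
\item[(iii)] $F_j\sd C_1$ and $F_j\sd C_2$ are circuits.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:5}]
\renewcommand{\qedsymbol}{}
Take $F_0=D$. Let $j\ge1$, and write $F=F_{j-1}$ and $Z=Z_j$. By (i), $F$ contains $J_1$, $J_2$, $a_j$ and $b_j$, and it misses $I_1$, $I_2$ and all $a_l,b_l$ with $l<j$.

The circuits $F$, $F\sd C_2$, $Z$ and $C_2$ lie in $A_{j-1}+y_j$, which has nullity at most $3$ by (\ref{eq:A}). The union $F\cup Z$ misses $I_2$, and $(F\sd C_2)\cup Z$ misses $J_2$. Both $I_2$ and $J_2$ are nonempty subsets of $C_2$. Hence $F,Z$ and $F\sd C_2,Z$ are modular pairs, and we can form
\begin{equation*}
G=F*_{a_j}Z,\qquad H=(F\sd C_2)*_{a_j}Z.
\end{equation*}
These circuits lie in $A_j$ and contain $y_1,\ldots,y_j$. They are distinct, since $H$ contains $I_2$ and $G$ misses it.

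By (\ref{eq:A}), $G,C_2$ is a modular pair and $H\subseteq G\cup C_2$. As $J_1\subseteq G$, if $G\sd C_2$ were not a circuit then Lemma~\ref{lem:half} would give a circuit with more than $n_1/2-8g^2+2n_2/3>h+g$ elements. So $G\sd C_2$ is a circuit, and $H=G\sd C_2$ by Proposition~\ref{prop:mod}(iii). Now Proposition~\ref{prop:mod}(ii), applied to $G$ and to $H$, gives
\begin{equation*}
(F\sd Z)\cap C_2\subseteq G\cap C_2,\qquad C_2-(F\sd Z)\subseteq H\cap C_2=C_2-G.
\end{equation*}
Therefore $G\cap C_2=(F\sd Z)\cap C_2$. In particular $b_j\not\in G$, so that $G=F*_{b_j}Z$ by Proposition~\ref{prop:mod}(i).

The same argument, with the roles of $C_1$ and $C_2$ interchanged, shows that $F*_{b_j}Z$ agrees with $F\sd Z$ on $C_1$, and that its symmetric difference with $C_1$ is a circuit. Hence $F_j=G$ has all three properties.
\end{proof}

Each element of $X$ lies in exactly one of the circuits $F_g\sd C_1$ and $F_g\sd C_2$, and both circuits contain $y_1,\ldots,y_g$. So one of them has at least $h+g$ elements. This contradiction proves Theorem~\ref{thm1}.
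\end{proof}
\begin{rem}
In a $k$-connected matroid with at least $2k-2$ elements, every circuit has at least $k$ elements (see \cite[Section~8.2]{Oxley11}), and so any two skew circuits have $\kappa(C_1,C_2)\ge k-1$. If $k\ge2$ and the circumference is $c$, Theorem~\ref{thm1} then gives
\begin{equation*}
|C_1|+|C_2|\le 2c-2\left\lfloor\left((k-1)/170\right)^{1/3}\right\rfloor.
\end{equation*}
\end{rem}

\section{The case of a binary matroid}\label{sec5}
In a binary matroid every word is a disjoint union of circuits, and a smaller connectivity suffices. The proof uses the Chevalley--Warning theorem to select a nonempty set of links, in the manner of Alon, Friedland and Kalai~\cite{AFK84}. We need the following case (see \cite{Alon99}): if polynomials over $\GF(2)$ have a common zero, and the sum of their degrees is smaller than the number of variables, then they have a second common zero.
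\begin{thm}\label{thm2}
Let $g$ be a positive integer. If $C_1$ and $C_2$ are skew circuits of a binary matroid and $\kappa(C_1,C_2)\ge8g^2$, then the matroid has a circuit with at least $(|C_1|+|C_2|)/2+g$ elements.
\end{thm}
\begin{proof}
We use Notation~\ref{notn}, and write $C=C_1$, $n=n_1>8g^2$ and $N=M/C_2$. A circuit of $N$ that contains a link has the form $F-C_2$, where $F$ is a circuit of $M$ and $F,C_2$ is a modular pair. By Lemma~\ref{lem:half}, it suffices to find a circuit of $N$ that contains a link and has at least $n/2+g$ elements. Suppose that there is none.

The members of the cycle space of $N$, which we call \emph{cycles}, are $\emptyset$, $C$ and the \emph{half-words} $U\cup P$, where $U$ is a nonempty set of links and $P$ is a side of $U$ in $C$. No side is empty, since $Y$ is independent. Call $U$ \emph{balanced} if both of its sides in $C$ have more than $n/2-g$ elements. A half-word of $W$ that is not a circuit is a disjoint union of at least two half-words of proper subsets of $W$. So if all nonempty proper subsets of $W$ are balanced, then
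\begin{equation}\label{eq:split}
\text{each half-word of $W$ is a circuit or has more than $n-2g$ elements in $C$.}
\end{equation}

Let $L$ be a maximal set of links all of whose nonempty subsets are balanced, and let $m=|L|$. If $m>0$, both half-words of $L$ are circuits by (\ref{eq:split}), and one of them has at least $n/2+m$ elements. Hence $m<g$. For each link $y\not\in L$ let $W_y$ be a minimal nonempty subset of $L+y$ that is not balanced; it contains $y$. Its larger half-word is too large to be a circuit. By (\ref{eq:split}), the smaller side $T_y$ of $W_y$ in $C$ has fewer than $2g$ elements. As $W_y\cup T_y$ is a cycle, Lemma~\ref{lem:private} applies, and $(t-m)/2g\ge2m+1$. So there are a set $S$ of $2m+1$ links outside $L$ and elements $x_y\in T_y$, $y\in S$, such that $x_y\not\in T_{y'}$ for all other $y'\in S$.

Let $u_y\in\GF(2)^L$ be the indicator vector of $W_y-y$. For $x\in C$ let $v_x\in\GF(2)^L$ be the indicator vector of $\{w\in L:x\in K_w\}$. On $C$, the indicator function of $K_y$ differs by a constant from $x\mapsto v_x\cdot u_y+1_{T_y}(x)$. The cycles contained in $C\cup S$ therefore correspond to the pairs $(\eta,\varepsilon)\in\GF(2)^S\times\GF(2)$. The cycle of $(\eta,\varepsilon)$ has indicator $\eta$ on $S$, and its indicator on $C$ is
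\begin{equation}\label{eq:ind}
x\mapsto\varepsilon+\sum_{y\in S}\eta_y\left(v_x\cdot u_y+1_{T_y}(x)\right).
\end{equation}
Consider the following equations in the $2m+1$ variables $\xi_y$, $y\in S$:
\begin{equation*}
\sum_{y\in S}\xi_yu_y=0,\qquad \det\Bigl(I_m+\sum_{y\in S}\xi_yu_yv_{x_y}^{\,T}\Bigr)=1.
\end{equation*}
Their degrees add up to at most $2m$, and $\xi=0$ is a solution. So there is a solution $\xi$ with nonempty support $J$. Let $F$ be the cycle of $(\xi,1)$. By the first equation and (\ref{eq:ind}), $C-F$ is the symmetric difference of the sets $T_y$, $y\in J$. Thus $F$ misses $x_y$ for every $y\in J$, and
\begin{equation*}
|F|\ge n-2g(2m+1)\ge n-4g^2+2g>n/2+g.
\end{equation*}

It remains to show that $F$ is a circuit. If the cycle of $(\eta,\varepsilon)$ is contained in $F$, then $\eta$ is supported in $J$, and evaluating (\ref{eq:ind}) at $x_{y'}$ gives
\begin{equation*}
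\eta_{y'}+\sum_{y\in J}(v_{x_{y'}}\cdot u_y)\,\eta_y=\varepsilon\qquad(y'\in J).
\end{equation*}
By the identity $\det(I+AB)=\det(I+BA)$ and the second equation, this linear system has determinant $1$. So there is only one $\eta$ for each $\varepsilon$, and the only cycles contained in $F$ are $\emptyset$ and $F$. Hence $F$ is a circuit, a contradiction.
\end{proof}
\begin{rem}
The connectivity cannot be taken smaller than $g$, even for binary matroids. Let $C_1$ and $C_2$ be disjoint copies of $\GF(2)^t$ and let $Y=\{y_1,\ldots,y_t\}$. Let $K_{y_j}$ consist of $y_j$ and the vectors, in both copies, whose $j$th coordinate is $1$. In the binary matroid whose cycle space is spanned by $C_1$, $C_2$ and the sets $K_{y_j}$, the circuits $C_1$ and $C_2$ are skew and $\kappa(C_1,C_2)=t$. Every other circuit is a word, and contains exactly half of $C_1\cup C_2$. So the circumference is at most $(|C_1|+|C_2|)/2+t$. The least possible $\alpha(g)$ thus lies between $g$ and $170g^3$, and between $g$ and $8g^2$ for binary matroids. We do not know whether it is linear in $g$.
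\end{rem}

\end{document}
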